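# A one-disc proof of the porosity criterion for complex continued fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis and Urbański characterized the sets $I$ of Gaussian integers for which the set $J_I$ of complex continued fractions with digits in $I$ is porous. We give a short proof that uses only elementary properties of Möbius maps. Their condition says exactly that $I$ is a porous subset of the plane, and one explicit disc transfers holes from $I$ to $J_I$ at every point and scale. The proof also shows that the porosity constants of $I$ and $J_I$ agree up to absolute factors. We then deduce their results on finite, cofinite and Gaussian prime alphabets.

## 1. Introduction

All discs $B(z,r)$ are open. Put
$$E=\{m+ni: m,n\in\mathbb Z,\ m\ge1\},\qquad X^\circ=B(\tfrac12,\tfrac12),\qquad X=\overline{X^\circ},\qquad \phi_e(z)=\frac1{e+z}.$$
For a nonempty set $I\subset E$, the limit set is $J=J_I=\pi(I^{\mathbb N})$, where
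$$\pi(\omega)=\lim_{n\to\infty}\phi_{\omega_1}\circ\dots\circ\phi_{\omega_n}(0).$$

The *relative size* of a subdisc $D'$ of a disc $D$ is the radius of $D'$ divided by the radius of $D$. A *$c$-hole* of a set $A$ in $D$ is a subdisc of $D$ that misses $A$ and has relative size at least $c$. We call $A\subset\mathbb C$ *$c$-porous* if it has a $c$-hole in every disc, and *porous* if this holds for some $c>0$.

A set and its closure have the same holes. For subsets of $X$, our definition is equivalent to the one in [CU], which tests only small discs centred on the set (Lemma 2).

**Theorem A.** *For every nonempty $I\subset E$ the following are equivalent.*

* (a) *$\overline{J_I}$ is porous.*
* (b) *$I$ is a porous subset of $\mathbb C$.*
* (c) *There are $\theta,\kappa\in(0,1)$ and $\rho>0$ such that, for every $e\in I$ and every $R\in[\rho,\kappa|e|]$, some $y\in B(e,R)$ satisfies $B(y,\theta R)\cap I=\emptyset$.*

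*Moreover, if $J_I$ is $c$-porous then $I$ is $(c/16)$-porous, and if $I$ is $c$-porous then $J_I$ is $10^{-7}c$-porous.*

### Previous results

The equivalence (a)⇔(c) for infinite $I$ is Theorem 4.4 of Chousionis and Urbański [CU]. They place it at the core of their approach and call its proof the most technical in their paper. Their proof of sufficiency has three stages:

1. Koebe's distortion theorem gives holes near a cylinder $\phi_e(X)$ at scales between about $|e|^{-2}$ and $|e|^{-1}$.
2. Larger scales are handled by a case analysis on annuli and a passage to another digit.
3. A general porosity criterion of Urbański [U] is invoked to pass from first-level cylinders to all points and scales.

The analogous theorem for real continued fractions is due to Urbański [U, Theorem 3.3].

Banaji and Fraser [BF, Corollary 3.2] later proved a statement of the same shape as (a)⇔(b) for conformal systems in $\mathbb R^d$. A limit set of Hausdorff dimension less than $d$ is porous if and only if a set with one point in each first-level cylinder is porous. Their proof goes through a formula for the Assouad dimension. It assumes that the images of an open neighbourhood of $X$ are pairwise disjoint, so it does not cover all alphabets. For example, if $I$ is infinite and contains $1$ and $2$, then even the closures of $\phi_1(J)$ and $\phi_2(J)$ meet, at $1/2$.

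### What is new

Sections 2 and 3 prove Theorem A without using any cited result. All three stages above are replaced by one stopping time and one explicit disc, given in (6). Neither Koebe's theorem, nor Urbański's criterion, nor any dimension theory is needed. The formulation (b) and the two-sided comparison of constants, uniform in $I$, are not stated in [CU]. Since (b) gives (c) for all $R>0$, we also recover the variant with $\rho=0$ [CU, Theorem 4.6].

The underlying principles are standard. Transporting holes along cylinders is used in [U, CU], and the invariance of porosity under maps of controlled distortion goes back to Väisälä [V].

Section 4 derives the principal application, [CU, Theorem 1.5]. Section 5 records short proofs of the general Theorems 1.1 and 1.2 of [CU], following the idea of the originals. We do not treat the other results of [CU], such as those on Julia sets.

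## 2. Elementary facts

Call $B(m,t)$ *remote from $p$* if $|m-p|\ge3t$, and simply *remote* if it is remote from $0$. Every disc is remote from $\infty$. Every disc of radius $R$ contains a remote disc of radius $R/4$: move the centre a distance $3R/4$ directly away from $0$.

**Lemma 1.** *If a disc $D$ is remote from the pole of a Möbius map $g$, then for some $\lambda>0$,*
$$\lambda|u-v|\le|g(u)-g(v)|\le4\lambda|u-v|\qquad(u,v\in\overline D).$$
*Hence corresponding subdiscs of $D$ and $g(D)$ have the same relative size up to a factor $4$.*

*Proof.* If the pole $p$ is $\infty$, then $g$ is a similarity. Otherwise $|g(u)-g(v)|$ is a constant multiple of $|u-v|/(|u-p||v-p|)$, and the distance to $p$ varies by a factor at most $2$ on $\overline D$. For the last assertion, compare diameters. ∎

**Lemma 2.** *Let $A\subset X$ and $0<r_0\le1$. If $A$ has a $c$-hole in $B(x,r)$ for all $x\in A$ and $0<r\le r_0$, then $A$ is $\min(1/4,\,cr_0/2)$-porous.*

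*Proof.* Consider $B(z,R)$. If $R\ge2$, a remote subdisc of radius $R/4$ misses $X$. If $R<2$, then either $B(z,R/2)$ misses $A$, or $B(z,R)\supset B(x,r_0R/2)$ for some $x\in A$. ∎

We need three familiar properties of the maps $\phi_e$; compare [MU1, Section 6] and [CU2, Section 2]. Write $1/A=\{1/z:z\in A\}$. Inversion maps $\{\operatorname{Re}z\ge1\}$ onto $X\setminus\{0\}$ and $\{\operatorname{Re}z>1\}$ onto $X^\circ$. So each $\phi_e$ maps $X$ into $X\setminus\{0\}$ and $X^\circ$ into $X^\circ$.

**Contraction.** Let $a,b\in E$, $u\in X$ and $z=b+u$. Then
$$|az+1|\ge|a|\operatorname{Re}(z+1/a)\ge|a|+1/|a|\ge2,$$
so $|(\phi_a\circ\phi_b)'(u)|=|az+1|^{-2}\le1/4$. Thus $\pi$ is well defined and continuous, $J\subset X\setminus\{0\}$, and
$$1/J=I+J.\tag{1}$$

Let $\sigma$ be the shift. Given $x=\pi(\omega)\in J$, we always write
$$x_n=\pi(\sigma^n\omega),\qquad g_n=\phi_{\omega_1}\circ\dots\circ\phi_{\omega_n},\qquad d_n=|g_n'(x_n)|,$$
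so that $g_n(x_n)=x$. Since $|\phi_e'|=|\phi_e|^2$, the chain rule gives
$$d_0=1,\qquad d_{n+1}=|x_n|^2d_n,\qquad d_{n+2}\le d_n/4.\tag{2}$$

**Distortion.** Each $\phi_e$ maps $\{\operatorname{Re}z>-1\}$ into itself, so $g_n$ has no pole there. Hence $X^\circ$ is remote from the pole of $g_n$, and Lemma 1 gives
$$\tfrac14d_n|u-v|\le|g_n(u)-g_n(v)|\le4d_n|u-v|\qquad(u,v\in X).\tag{3}$$

**Holes go to holes.** For $e\in I$,
$$\phi_e(X^\circ\setminus J)\subset X^\circ\setminus J.\tag{4}$$
Indeed, suppose $u\in X^\circ$ and $\phi_e(u)\in J$. By (1), $e+u=e'+v$ with $e'\in I$ and $v\in J$. Then $|e-e'|=|u-v|<1$, so $e=e'$ and $u=v\in J$.

## 3. Proof of Theorem A

### (a) ⇒ (b)

Let $J$ be $c$-porous. Inside any given disc, take a remote disc $D$ of relative size $1/4$. The disc $1/D$ contains a $c$-hole of $J$, so by Lemma 1, $D$ contains a $(c/4)$-hole of $1/J$. Thus $1/J$ is $(c/16)$-porous. By (1), it contains a translate of $I$.

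### (b) ⇒ (a)

Let $I$ be $c$-porous. We first note that
$$I+X\text{ has a }(c/5)\text{-hole in every disc of radius }R\ge1.\tag{5}$$
If $cR\ge1$, take a $c$-hole of $I+\frac12$ and reduce its radius by $\frac12$. If $cR<1$, take $B(q,\frac15)$, where $q$ is a point of $\mathbb Z[i]+\frac i2$ nearest to the centre of the disc. This lies in the disc because $\frac1{\sqrt2}+\frac15<1$. It misses $\mathbb Z[i]+X$ because $\frac12+\frac15<\frac1{\sqrt2}$.

Now fix $x\in J$ and $0<r\le1$. We look for a disc near $x_n$ that is far enough from $0$ to be remote, yet close enough to $0$ for its inverse to have radius at least $1$.

Let $n\ge0$ be least with $d_{n+1}\le r/144$, and put $t=\min(1,r/d_n)$. Then
$$r/144\le td_n\le r\qquad\text{and}\qquad(1-t)|x_n|\le\sqrt t/12.$$
The first estimate holds because $d_n>r/144$. The second is trivial if $t=1$, and otherwise follows from $|x_n|^2=d_{n+1}/d_n\le t/144$.

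Define
$$D=(1-t)x_n+t\,B\big(\tfrac1{12},\tfrac1{36}\big)=B\big(m,\tfrac t{36}\big),\qquad m=(1-t)x_n+\tfrac t{12}.\tag{6}$$
Since $X$ is convex with diameter $1$ and $B(\frac1{12},\frac1{36})\subset X^\circ$, we have $D\subset X^\circ\cap B(x_n,t)$. Moreover,
$$\frac t{12}\le\operatorname{Re}m\le|m|\le\frac{\sqrt t}6.$$
By the lower bound, $D$ is remote. By the upper bound, the radius of $1/D$ is
$$\frac{t/36}{|m|^2-(t/36)^2}\ge1.$$

So (5) gives a $(c/5)$-hole of $I+X$ in $1/D$. By (1) and Lemma 1, its inverse is a $(c/20)$-hole $G$ of $J$ in $D$. The radius of $G$ is at least $ct/720$.

By (4), the disc $g_n(G)$ misses $J$. By (3), it lies in $B(x,4td_n)\subset B(x,4r)$, and its radius is at least
$$\frac{d_n}4\cdot\frac{ct}{720}\ge\frac{cr}{414720}>2\cdot10^{-7}c\cdot4r.$$
Lemma 2, with $r_0=1$, shows that $J$ is $10^{-7}c$-porous.

### (b) ⇔ (c)

If $I$ is $c$-porous, then (c) holds with $\theta=c/2$ for all $R>0$.

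Conversely, assume (c). It suffices to find a hole of fixed relative size in each remote disc $B(m,t)$. We may assume that there is some $e\in I\cap B(m,t/3)$, since otherwise $B(m,t/3)$ is such a hole. Put $R=\kappa t/3$. Then $R\le\kappa|e|$ and $B(e,2R)\subset B(m,t)$.

If $R\ge\rho$, condition (c) gives a hole of radius $\theta R$ in $B(e,2R)$. If $R<\rho$, the punctured disc $\{0<|z-e|<\min(1,R)\}$ misses $I$, and it contains a disc of radius $R/(2\max(1,\rho))$. This completes the proof of Theorem A. ∎

## 4. Finite, cofinite and prime alphabets

We recall the pointwise notions used in [CU]. Let $\operatorname{por}(A,x,r)$ be the supremum of the $c$ for which $A$ has a $c$-hole in $B(x,r)$, or $0$ if there is no hole.

* $A$ is *porous at $x$* if $\liminf_{r\to0}\operatorname{por}(A,x,r)>0$.
* $A$ is *$(\alpha,p)$-mean porous at $x$* if, for some $s>0$ and $\beta>\alpha$, the set $\{j\in\mathbb N:\operatorname{por}(A,x,s2^{-j})>\beta\}$ has lower density greater than $p$.
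* $A$ is *$v$-directed porous* if there are $c,r_0>0$ such that every $B(x,r)$ with $x\in A$ and $r<r_0$ contains a $c$-hole centred on the line $x+\mathbb Rv$.

Let $h=\dim_HJ$ and let $m_h$ be the $h$-conformal measure. We use its standard description [MU2, Chapters 2 and 4]. It is the image under $\pi$ of a measure equivalent to an ergodic shift-invariant Gibbs probability measure $\mu$ on $I^{\mathbb N}$. From the Gibbs property we need only that every cylinder has positive measure, and that $\mu\{\omega_1=e\}$ is comparable to $|e|^{-2h}$, uniformly in $e\in I$.

**Theorem B.**

1. *If $I$ is finite, then $J$ is $v$-directed porous for every $v\in S^1$.*
2. *If $\sum_{e\in I}|e|^{-2}=\infty$, then at $m_h$-almost every point $J$ is not porous but is $(\alpha,p)$-mean porous. Here $\alpha>0$ is absolute and $p>0$ depends only on $I$.*

The series clearly diverges when $I$ is cofinite in $E$. It also diverges when $I$ contains all but finitely many of the Gaussian primes of $E$ with argument in $[a,b)$, where $-\pi/2\le a<b\le\pi/2$. This follows by partial summation from Hecke's theorem [HST, pp. 134–135], by which the number of these primes with $|e|^2\le T$ is asymptotic to $\frac2\pi(b-a)T/\log T$. So Theorem B contains [CU, Theorem 1.5].

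The following lemma holds in any $\mathbb R^d$, with balls in place of discs.

**Lemma 3.** *Suppose that $A$ has a $\beta$-hole in $B(x,r_n)$ for every $n\ge0$, where $r_{n+k}\le r_n/2$ for some fixed $k\ge1$ and all $n$.*

1. *If $r_{n+1}\ge\gamma r_n$ for all $n$, then for every $r<r_0$ one of these holes is a $\beta\gamma$-hole in $B(x,r)$.*
2. *If $-\frac1n\log r_n\to\chi\in(0,\infty)$, then $A$ is $\big(\frac\beta4,\frac{\log2}{2k\chi}\big)$-mean porous at $x$.*

*Proof.* For part 1, take the least $n$ with $r_n\le r$. Then $r_n>\gamma r$.

For part 2, if $(2^{-j-1},2^{-j}]$ contains some $r_n$, then $\operatorname{por}(A,x,2^{-j})\ge\beta/2$. Each such interval contains $r_n$ for at most $k$ indices $n$, one in each residue class modulo $k$. The intervals with $1\le j\le N$ together account for $(\chi^{-1}\log2+o(1))N$ indices. So the occupied intervals have lower density at least $\log2/(k\chi)$. ∎

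### Proof of Theorem B

**Finite alphabets.** Here $J$ is compact. Its points have positive real part, so $J\subset X^\circ$ by (1). Choose $\delta>0$ with $J\subset B(\frac12,\frac12-2\delta)$, and let $\Gamma$ be the circle $|u-\frac12|=\frac12-\delta$. Then $B(u,\delta)\subset X^\circ\setminus J$ for all $u\in\Gamma$.

For $x\in J$, the circle $g_n(\Gamma)$ surrounds $x$, so it meets $x+\mathbb Rv$ at some point $g_n(u)$. By (3) and (4), $B(g_n(u),\delta d_n/4)$ is a hole of $J$ in $B(x,4d_n)$. By (2), Lemma 3(1) applies with $r_n=4d_n$ and $\gamma=\min_{z\in J}|z|^2$. This proves part 1.

For the rest of the proof, assume $\sum_{e\in I}|e|^{-2}=\infty$.

**$J$ is not porous.** Otherwise $I$ is porous by Theorem A, and the classical counting argument applies (see, e.g., [L]). There is an integer $N\ge2$ such that, whenever a half-open square is cut into $N^2$ equal squares, one of them misses $I$. By iteration, an axis-parallel half-open square of side $N^k$ contains at most $(N^2-1)^k$ points of $I$. Hence, for some constant $C$,
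$$\sum_{e\in I}|e|^{-2}\le C\sum_{k\ge1}(N^2-1)^kN^{-2k}<\infty,$$
a contradiction.

**Non-porosity almost everywhere.** Fix $0<\varepsilon<1/4$ and a disc $B(z,2s)$ in which $J$ has no $\varepsilon$-hole. Then $B(z,s/2)$ meets $J$. Also $B(z,s)\subset X$. Indeed, if $u\in B(z,s)\setminus X$, then by convexity half of $B(u,s)$ misses $X$, which gives a $\frac14$-hole.

The nonempty open set $\pi^{-1}(B(z,s/2))$ has positive measure. By ergodicity, for almost every $\omega$ we have $x_n\in B(z,s/2)$ infinitely often. For such $n$, (3) gives
$$B(x,sd_n/8)\subset g_n(B(z,s)).$$
Since $g_n(J)\subset J$, a $c$-hole in $B(x,sd_n/8)$ pulls back to a hole of radius at least $cs/32$ in $B(z,2s)$. Hence $\operatorname{por}(J,x,sd_n/8)\le64\varepsilon$. Now let $\varepsilon\to0$ along a sequence.

**Mean porosity.** Since $\mu$ is a probability measure, $\sum_{e\in I}|e|^{-2h}<\infty$, and so $h>1$. Consequently $\sum_{e\in E}|e|^{-2h}\log(1+|e|)<\infty$. As $1/|\pi(\omega)|\le1+|\omega_1|$, the number
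$$\chi=-2\int\log|\pi(\omega)|\,d\mu(\omega)$$
is finite. By (2) and Birkhoff's theorem, $-\frac1n\log d_n\to\chi$ almost everywhere, and $\chi\ge\log2$.

The disc $B(2+\frac i2,\frac15)$ misses $\mathbb Z[i]+X$, so its inverse $G_0$ is a fixed disc in $X^\circ\setminus J$. By (3) and (4), $g_n(G_0)$ is a $\beta$-hole in $B(x,4d_n)$, with $\beta>0$ absolute. Apply Lemma 3(2) with $k=2$. ∎

## 5. Graph directed systems

Lemma 3 and the invariance (4) also give [CU, Theorems 1.1 and 1.2]. This section is independent of Theorem A.

Consider a finitely irreducible conformal graph directed Markov system, as defined in [CU, Section 2], with countable alphabet $\mathcal E$, coding map $\pi$ and limit set $J$. It has finitely many disjoint compact sets $X_v\subset\mathbb R^d$, each the closure of its interior. The conformal injections $\phi_e:X_{t(e)}\to X_{i(e)}$ contract uniformly and have bounded distortion, and the open sets $\phi_e(\operatorname{Int}X_{t(e)})$ are pairwise disjoint. Every vertex is the initial vertex of some edge and the terminal vertex of some edge. For $F\subset\mathcal E$, let $J_F$ be the set of points coded by admissible words in $F^{\mathbb N}$.

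For an admissible $\omega$ and $n\ge1$, define $g_n$ as before and put $d_n=\|Dg_n(\pi(\sigma^n\omega))\|$. We use two standard facts.

* There are $K,\eta>0$, depending only on the system, such that $\operatorname{diam}g_n(X_{t(\omega_n)})<Kd_n$, and $g_n(B(u,r))\supset B(g_n(u),d_nr/K)$ whenever $u\in X_{t(\omega_n)}$ and $r<\eta$ [MU2, Section 4.1].
* $\dim_HJ=\sup\{\dim_HJ_F:F\subset\mathcal E\text{ finite}\}$ [MU2, Theorem 4.2.13].

**Theorem C.** *Suppose that $\bigcup_e\phi_e(X_{t(e)})$ is not dense in $\bigcup_vX_v$.*

1. *For each finite $F\subset\mathcal E$, the set $J$ is porous at every point of $J_F$, with a constant depending only on $F$ and the system. In particular, $J$ is porous at all points with periodic coding, which are dense in $J$, and at all points of a subset of full Hausdorff dimension.*
2. *Let $\mu$ be an ergodic shift-invariant probability measure with finite Lyapunov exponent $\chi=-\int\log d_1\,d\mu$. Then $J$ is mean porous at $\mu\circ\pi^{-1}$-almost every point, with constants depending only on $\mu$ and the system.*

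*Proof.* Put $U_v=\operatorname{Int}X_v\setminus J$. For $a\ne e$, the open set $\phi_e(\operatorname{Int}X_{t(e)})$ misses $\phi_a(\operatorname{Int}X_{t(a)})$, hence also its closure $\phi_a(X_{t(a)})$. So if $u\in\operatorname{Int}X_{t(e)}$ and $\phi_e(u)=\pi(\omega)$, then $\omega_1=e$ and $u=\pi(\sigma\omega)\in J$. Thus
$$\phi_e(U_{t(e)})\subset U_{i(e)}.$$

By hypothesis, some $U_v$ contains a ball. By irreducibility and the openness of the maps, every $U_v$ does. Applying $g_n$ to these finitely many balls gives a $\beta$-hole of $J$ in $B(\pi(\omega),Kd_n)$ for all $\omega$ and all $n\ge1$, where $\beta>0$ depends only on the system. Uniform contraction gives a fixed $k$ with $d_{n+k}\le d_n/2$.

If $\omega\in F^{\mathbb N}$ with $F$ finite, then
$$d_{n+1}/d_n\ge\min\{\|D\phi_e(u)\|:e\in F,\ u\in X_{t(e)}\}>0,$$
so Lemma 3(1) applies. Periodic words are dense by irreducibility, and $\bigcup_FJ_F$ has full dimension by the second fact above. This proves part 1.

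For part 2, the chain rule and Birkhoff's theorem give $-\frac1n\log d_n\to\chi>0$ almost everywhere. Apply Lemma 3(2). ∎
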